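\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\title{Bipolyhedral Pencils of K3-Surfaces and their Picard Lattices:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barth and Sarti obtained three pencils of K3-surfaces by dividing surfaces of
degree $6$, $8$ and $12$ by products of polyhedral groups. They showed that the
Picard number is $19$ in general and $20$ for four special members of each
pencil, and they determined the N\'eron--Severi groups. We give a short proof,
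which treats the general and the special members of all three pencils together.
The Hodge index theorem bounds the index of the lattice spanned by the visible
rational curves, and the characters of the group show that the bound is
attained.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

This note gives a new proof of the main result of Barth and Sarti [BS]. Let $G$
be the rotation group $T$, $O$ or $I$ of the tetrahedron, octahedron or
icosahedron, and let $n=6$, $8$ or $12$ accordingly. The group
$\Gamma=G\times G$ acts on $\PP_3$ and preserves each member of Sarti's pencil
[S1]
$$X_\lambda:\quad s_n+\lambda q^{n/2}=0,\qquad \lambda\in\C .$$
Four of these surfaces have nodes and the others are smooth. Let $Y_\lambda$ be
the minimal resolution of $X_\lambda/\Gamma$. The result has three parts.

\begin{itemize}
\item[a)] Every $Y_\lambda$ is a K3-surface (sect.~3).
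\item[b)] The surface $Y_\lambda$ varies with $\lambda$. Its Picard number is
$19$ for all but countably many $\lambda$, and it is $20$ if $X_\lambda$ is
nodal (sect.~5).
\item[c)] In these two cases $NS(Y_\lambda)$ is generated by an explicit
configuration of $19$, resp.\ $20$, rational curves, together with two explicit
classes with denominator $3$ if $n=6$, and two with denominator $2$ if $n=8$.
For Picard number $19$ the discriminants are $90$, $336$ and $3960$. The
twelve special discriminants follow from these by one formula (sect.~6).
\end{itemize}

In [BS] this is derived from tables of fix-lines, a study of how their points
collide on each nodal surface, a partial resolution of a quotient threefold,
the theory of $2$- and $3$-divisible sets of curves, and monodromy. Further
extensions of the lattices are then discussed case by case. Bonnaf\'e and Sarti
[BoS1] later proved a) for a larger class of quotients, including those with
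$n=6$ and $12$, by means of reflection groups. In [BoS2] they study $n=12$ with
computer algebra, and refer to [BS] for the variation with $\lambda$.

The main simplification here concerns c). The curves lying over the quadric
$q=0$ form a tree, which is the same for all $\lambda$ and supports a divisor of
positive square. By the Hodge index theorem, $NS(Y_\lambda)$ modulo the span of
the rational curves embeds into the discriminant group of this tree. This bounds
its order by $9$, $4$, resp.\ $1$, which is the number of linear characters of
$\Gamma$, and the characters supply the required classes. A second
simplification is to blow up the nodes before dividing by $\Gamma$. Then one
count of fix-points serves for all $\lambda$, and only cyclic singularities
occur. For b) we integrate over one vanishing sphere.

No statement of [BS] is used. We take the description of the pencils
$X_\lambda$ from [S1], as recalled in sect.~1. Apart from this we need standard
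surface theory [BPV] and the fact that there are only countably many K3-surfaces
with Picard number $20$ [SI]. The sources of the ideas we borrow are listed in
sect.~7.

\section{Notations}

We work over $\C$ and regard $G$ as a subgroup of $PGL(2)$. A {\em pole} is a
point $p\in\PP_1$ with non-trivial stabilizer $G_p$, and its {\em order} is
$|G_p|$. The group $G_p$ is cyclic and has one other fix-point $p^*$. More
generally, if a non-trivial finite group acts faithfully on $\PP_1$, then the
non-trivial stabilizers are its maximal cyclic subgroups, and each of them is
the stabilizer of exactly two points.

The poles of $G$ form three orbits, of orders $a,b,s$. Let $e$ be the order of
the cyclic group $G/[G,G]$. These numbers are
$$\begin{array}{c|cc|ccc|c}
G & |G| & n & a & b & s & e\\ \hline
T & 12 & 6 & 3 & 3 & 2 & 3\\
O & 24 & 8 & 4 & 2 & 3 & 2\\
I & 60 & 12 & 3 & 2 & 5 & 1
\end{array}$$
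In each case $s$ is prime to $abe$, the number $n-1$ is prime, and
\begin{equation}\label{num}
n=2s+2,\qquad (a+b)^2-(ab)^2=-e^2(n-1).
\end{equation}
Let $B\subset\PP_1$ be the orbit of the $n$ poles of order $s$.

We view $\PP_3$ as the space of non-zero $2\times2$-matrices up to scalars, with
$q=\det$. The binary group $\tilde G\subset SL(2)$ acts on both sides, by
$x\mapsto gxh^{-1}$. These linear maps have determinant one and fix $q$ and the
form $s_n$ of degree $n$ from [S1]. They induce the faithful action of $\Gamma$
on $\PP_3$. The complement of the quadric $Q=\{q=0\}$ is $PGL(2)$. The map
$x\mapsto({\rm im}\,x,\ker x)$ identifies $Q$ with $\PP_1\times\PP_1$, on which
$\Gamma$ acts factor by factor. The following is proved in [S1, (5.5), (6.1),
and the main result stated in the introduction].

\begin{itemize}
\item[(P1)] Each $X_\lambda$ cuts out on $Q$ the reduced curve
$\Lambda=(\PP_1\times B)\cup(B\times\PP_1)$, and is smooth along $\Lambda$.
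\item[(P2)] The surface $X_\lambda$ is smooth except for four values
$\lambda_1<\dots<\lambda_4$. For each of these its singularities are ordinary
nodes and form one $\Gamma$-orbit, of the length given below.
\end{itemize}
The last row shows the resulting order of the stabilizer $F$ of a node.
$$\begin{array}{c|cccc|cccc|cccc}
 & \multicolumn{4}{c|}{n=6} & \multicolumn{4}{c|}{n=8} &
   \multicolumn{4}{c}{n=12}\\
 & \lambda_1&\lambda_2&\lambda_3&\lambda_4
 & \lambda_1&\lambda_2&\lambda_3&\lambda_4
 & \lambda_1&\lambda_2&\lambda_3&\lambda_4\\ \hline
\mbox{nodes} & 12&48&48&12 & 24&72&144&96 & 300&600&360&60\\
|F| & 12&3&3&12 & 24&8&4&6 & 12&6&10&60
\end{array}$$

We write $X=X_\lambda$. Off $Q$ this is the level surface $f=\lambda$ of the
$\Gamma$-invariant function $f=-s_n/q^{n/2}$. Since $X$ is irreducible and spans
$\PP_3$, the group $\Gamma$ acts faithfully on it. Let $\tilde X$ be the smooth
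surface obtained by blowing up the nodes of $X$, if there are any. Over each
node it contains a conic.

\section{Fix-points}

The first projection identifies the stabilizer $F_x\subset\Gamma$ of a point
$x\in PGL(2)$ with $G\cap xGx^{-1}$. In the coordinate $y\mapsto yx^{-1}$ this
group acts by conjugation. So it acts on $T_x\PP_3$ by the adjoint
representation, that is, as a group of rotations.

\begin{defi}
Let $p,p'$ be poles of orders $i,j$ with $k=\gcd(i,j)>1$. The set
$$\ell=\{x\in PGL(2):\ xp'=p,\ xp'^*=p^*\}$$
is called an {\em axis of type} $(i,j)$.
\end{defi}

In bases adapted to $p',p'^*$ and to $p,p^*$, the axis consists of the
invertible diagonal matrices. Thus it is a line with its two points $(p,p'^*)$,
$(p^*,p')$ on $Q$ removed. It arises from exactly two pairs of poles, $(p,p')$
and $(p^*,p'^*)$.

For $x\in\ell$ the stabilizer of $p$ in $F_x$ is $G_p\cap xG_{p'}x^{-1}$. This
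is the intersection of the subgroups of orders $i$ and $j$ in the torus fixing
$p$ and $p^*$, so it is cyclic of order $k$. As a subgroup of $\Gamma$ it does
not depend on $x\in\ell$, and we call it $Z_\ell$. Conversely, if a non-trivial
element of $F_x$ fixes $p$, then $x$ lies on the axis given by $(p,x^{-1}p)$.
Hence, for $F_x\ne1$, the map $\ell\mapsto Z_\ell$ is a bijection from the axes
through $x$ to the maximal cyclic subgroups of $F_x$.

We say that a point of $\tilde X$ {\em belongs} to $\ell$ if it lies over $\ell$
and its stabilizer equals $Z_\ell$.

\begin{lemm}\label{count}
Each point of $\tilde X\setminus\Lambda$ with non-trivial stabilizer belongs to
exactly one axis. The number $n_{ij}$ of points belonging to an axis of type
$(i,j)$ is $n-2$ if $i=j=s$, and $n$ otherwise.
\end{lemm}

Proof. Let $x\in X\cap\ell$. Under $Z_\ell$ the space $T_x\PP_3$ splits into the
fixed line $T_x\ell$ and a plane without invariants.

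Suppose that $X$ is smooth at $x$. Then $df_x$ is a non-zero $F_x$-invariant
linear form. So $F_x$ consists of rotations about one line, and $F_x=Z_\ell$.
The form vanishes on the plane, hence not on $T_x\ell$. Therefore $\ell$ meets
$X$ at $x$ with multiplicity one.

Suppose that $x$ is a node. The Hessian of $f$ is invariant and non-degenerate.
The splitting is orthogonal for it, so it does not vanish on $T_x\ell$, and
$\ell$ meets $X$ at $x$ with multiplicity two. No non-trivial rotation is a
scalar, so $F_x$ acts faithfully on the conic over $x$. The non-trivial
stabilizers on the conic are therefore the groups $Z_\ell$ with $x\in\ell$, each
occurring at two points.

This proves the first assertion, and shows that $n_{ij}$ is the number of points
of $X\cap\ell$ counted with multiplicity. The closure of $\ell$ meets $X$ with
total multiplicity $n$. Its two points on $Q$ lie on $\Lambda$ only if $i$ or
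$j$ equals $s$, which forces $i=j=s$. In that case both are crossings of two
lines of $\Lambda$. There $X$ has the same tangent plane as $Q$, which the line
meets transversally. So each of the two points counts once. \qed

Let $r_i$ be the number of $G$-orbits of poles of order $i$. There are
$r_ir_j|G|^2/(2ij)$ axes of type $(i,j)$, and the points belonging to them lie
in orbits of length $|G|^2/\gcd(i,j)$. So the number of these orbits is
\begin{equation}\label{orbits}
\frac{r_i\,r_j\,n_{ij}}{2\,{\rm lcm}(i,j)},
\end{equation}
whether $X$ is smooth or not.

\section{Quotient singularities}

Let $\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\dots\widehat{dx_i}\dots\wedge dx_3$.
Because $n-4=2(s-1)$, the residue
$$\omega=\omega_\lambda={\rm Res}\,
\frac{q^{s-1}\,\Omega}{s_n+\lambda q^{n/2}}$$
is a $\Gamma$-invariant $2$-form on $X$. Blowing up a node does not change the
canonical divisor. So by (P1), $\omega$ is holomorphic on $\tilde X$ with
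divisor $(s-1)\Lambda$.

\begin{lemm}\label{local}
Near each of its points $\tilde X/\Gamma$ has the form $\C^2/\mu_k$, where the
$k$-th roots of unity act by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ and $\omega$ is
a unit times $du\wedge dv$. The points with $k>1$ are the images of
\begin{itemize}
\item[1)] the points belonging to an axis of type $(i,j)$, with $k=\gcd(i,j)$;
\item[2)] the points of $\Lambda$ with one coordinate a pole of order $k=a$ or
$b$.
\end{itemize}
The branches of $\Lambda$ and of the conics become coordinate axes of $\C^2$.
\end{lemm}

Proof. All stabilizers on $\tilde X$ are abelian. So they act diagonally in
suitable local coordinates, among which we may include semi-invariant equations
of the branches in question. Off $\Lambda$ the stabilizer is cyclic by lemma
\ref{count} and preserves the non-vanishing form $\omega$, which gives the
assertion.

On $\Lambda$ it suffices by symmetry to consider a point $(p,p')$ with $p\in B$.
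Its stabilizer is $G_p\times G_{p'}$. Take coordinates $w,v$ in which
$\{p\}\times\PP_1$ is $w=0$. The first factor $G_p$ fixes this line pointwise,
so it acts on $w$ alone. If $p'\notin B$, then $u=w^s$ and $v$ are coordinates
on the quotient by $G_p$, and $\omega$ is a unit times
$sw^{s-1}dw\wedge dv=du\wedge dv$. The factor $G_{p'}$, of order $1$, $a$ or
$b$, acts faithfully on $v$ and preserves $\omega$. So it acts as stated. If
$p'\in B$, then $G_{p'}$ acts on $v$ alone. The quotient is smooth with
coordinates $w^s,v^s$, and $\omega$ is a unit times $d(w^s)\wedge d(v^s)$. \qed

We recall the minimal resolution of the singularity $A_{k-1}=\C^2/\mu_k$. The
exceptional locus is a chain of $k-1$ smooth rational $(-2)$-curves. The form
$du\wedge dv$ extends over it without zeros. The function $u^k$ vanishes along
the successive curves to the orders $1,2,\dots,k-1$. The proper transform of
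the image of a coordinate axis is smooth and meets the chain once,
transversally, in an end curve.

\begin{prop}
For every $\lambda\in\C$ the minimal resolution $Y$ of $\tilde X/\Gamma$ is a
K3-surface, and $Y=Y_\lambda$.
\end{prop}

Proof. By lemma \ref{local} the form $\omega$ trivializes the canonical bundle
of the projective surface $Y$. So $Y$ is K3 or abelian, and it is not abelian
since it contains rational curves. It has no $(-1)$-curves, hence it is also the
minimal resolution of $X/\Gamma$. \qed

\section{Rational curves}

\subsection{Nineteen curves on every surface}

The curves $\PP_1\times B$ and $B\times\PP_1$ give smooth rational curves $L$
and $L'$ on $Y$, both isomorphic to $\PP_1/G$. They are $(-2)$-curves because
$Y$ is K3. By lemma \ref{local} they cross once, and each meets an end of one
$A_{a-1}$-chain and of one $A_{b-1}$-chain. Putting $L_a=L$ and $L_a'=L'$ we get
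the tree
$$\begin{array}{ccccccccc}
L_1 & - & \cdots & - & L_a & - & \cdots & - & L_{a+b-1}\\
 & & & & | & & & & \\
L_1' & - & \cdots & - & L_a' & - & \cdots & - & L_{a+b-1}'
\end{array}$$
Let $H$ be the lattice spanned by these curves. An $A_{k-1}$-chain has
discriminant $(-1)^{k-1}k$. Expanding the determinant along the vertical edge
and using (\ref{num}), we find
$$d(H)=(a+b)^2-(ab)^2=-e^2(n-1).$$

The remaining exceptional chains are disjoint from the tree and from each other.
Formula (\ref{orbits}) counts them. We name their curves as in [BS]:
$$\begin{array}{r|c|c|l}
n & \mbox{type} & \mbox{chains} & \mbox{curves}\\ \hline
6 & (2,2) & A_1 & M_1\\
  & (3,3) & 4A_2 & N_1N_2,\ N_3N_4,\ N_5N_6,\ N_7N_8\\ \hline
8 & (2,4) & A_1 & M_1\\
  & (4,2) & A_1 & M_2\\
  & (2,2) & 2A_1 & M_3,\ M_4\\
  & (3,3) & A_2 & N_1N_2\\
  & (4,4) & A_3 & R_1R_2R_3\\ \hline
12 & (2,2) & 3A_1 & M_1,\ M_2,\ M_3\\
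  & (3,3) & 2A_2 & N_1N_2,\ N_3N_4\\
  & (5,5) & A_4 & S_1S_2S_3S_4
\end{array}$$
Together with the tree these are $10+9$, $10+9$, resp.\ $8+11$ curves, so always
$19$. Their intersection matrix has determinant
\begin{equation}\label{dgen}
d_6=2\cdot3^6\cdot5,\qquad d_8=2^8\cdot3\cdot7,\qquad
d_{12}=2^3\cdot3^2\cdot5\cdot11 .
\end{equation}

\subsection{The twentieth curve in the special cases}

If $X$ is nodal, the conics give one more $(-2)$-curve $C\simeq\PP_1/F$, which
is disjoint from the tree. Let $k_1,k_2,\dots$ be the branching orders of the
map from a conic to $C$. By lemma \ref{local} the curve $C$ meets one end of an
$A_{k_\nu-1}$-chain for each $\nu$. These chains are distinct, and $C$ meets no
others. The orthogonal projection of $C$ onto the span of such a chain has
square $-(1-1/k_\nu)$. By the Hurwitz formula, the component of $C$ orthogonal
to the nineteen curves therefore has square
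$$-2+\sum_\nu\Bigl(1-\frac1{k_\nu}\Bigr)=-\frac2{|F|}.$$

Let $V\subset NS(Y)$ be spanned by the nineteen curves and, in the nodal case,
by $C$. We have proved:

\begin{prop}\label{disc}
These curves form a basis of $V$. If $X$ is smooth, $V$ has rank $19$ and
discriminant $d_n$. If $X$ is nodal, $V$ has rank $20$ and discriminant
$-2d_n/|F|$.
\end{prop}

\section{Periods}

\begin{prop}\label{vary}
A given K3-surface is isomorphic to $Y_\lambda$ for at most countably many
$\lambda$.
\end{prop}

Proof. Over $U=\C\setminus\{\lambda_1,\dots,\lambda_4\}$ the groups
$H^2(X_\lambda,\Q)$ form a local system, and the line
$\C\omega_\lambda\subset H^2(X_\lambda,\C)$ depends holomorphically on
$\lambda$. Suppose that this line is constant on some disc. Then it is locally
constant on all of $U$. So the ratio
$$\Bigl|\int_{\delta}\omega_\lambda\Bigr|^2\Big/
\int_{X_\lambda}\omega_\lambda\wedge\bar\omega_\lambda$$
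stays constant when a $2$-cycle $\delta$ is transported along a path in $U$.

Near a node of $X_{\lambda_1}$ choose coordinates with
$f=\lambda_1+z_1^2+z_2^2+z_3^2$. For $\lambda=\lambda_1+t$ we have there
$$\omega_\lambda={\rm Res}\,\frac{q^{-2}\,\Omega}{\lambda-f}
={\rm Res}\,\frac{\eta(z)\,dz_1\wedge dz_2\wedge dz_3}{z_1^2+z_2^2+z_3^2-t},
\qquad \eta(0)\neq0 .$$
For small $t>0$ let $\delta\subset X_\lambda$ be the real sphere of radius
$\sqrt t$. Up to sign, $\omega_\lambda$ restricts on $\delta$ to
$\eta/(2\sqrt t)$ times the area form. So the numerator of the ratio is
asymptotic to $4\pi^2|\eta(0)|^2t$ as $t\to0$. The denominator is bounded away
from zero, as one sees by integrating only near a smooth point of
$X_{\lambda_1}\setminus Q$. Hence the ratio is positive and tends to zero, a
contradiction.

Thus on each disc in $U$ the map $\lambda\mapsto\C\omega_\lambda$ has countable
fibres. An isomorphism of $Y_\lambda$ with a fixed K3-surface $Z$ gives a
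dominant rational map from $X_\lambda$ to $Z$. The induced linear map
$H^2(Z,\Q)\to H^2(X_\lambda,\Q)$, tensored with $\C$, sends $H^{2,0}(Z)$ onto
$\C\omega_\lambda$. There are only countably many linear maps between two
finite-dimensional $\Q$-vector spaces, and countably many discs cover $U$. \qed

A K3-surface has Picard number at most $20$, and those attaining this bound form
countably many isomorphism classes [SI, theorem 4]. So propositions \ref{disc}
and \ref{vary} give:

\begin{coro}
The Picard number of $Y_\lambda$ is $19$ for all but countably many $\lambda$,
and $20$ for the others. It is $20$ for $\lambda_1,\dots,\lambda_4$.
\end{coro}

\section{Picard lattices}

For arbitrary $\lambda\in\C$ we determine
$$W=NS(Y)\cap(V\otimes\Q).$$
Write $V=H\perp J$, where $J$ is spanned by the curves outside the tree,
including $C$ in the nodal case. Recall that $NS(Y)={\rm Pic}(Y)$.

\subsection{A bound for the index}

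\begin{lemm}\label{prim}
The sublattice $J\subset NS(Y)$ is primitive.
\end{lemm}

Proof. Otherwise there are a prime $r$, a divisor $E\in J\setminus rJ$ and a
rational function $\psi$ on $Y$ with ${\rm div}\,\psi\equiv E$ modulo $r$. Then
$\psi$ is not an $r$-th power. Normalize $Y$ in the field
$\C(Y)(\psi^{1/r})$ and resolve the singularities. This gives a connected smooth
projective surface $Z$ and a map $Z\to Y$, which is an unramified covering of
degree $r$ outside the support of $E$.

The tree is simply connected and disjoint from this support. So its preimage
consists of $r\ge2$ disjoint copies, each with the same intersection matrix as
the tree. The lattice $H$ has even rank and negative discriminant, hence it
contains a class of positive square. We obtain two orthogonal classes of
positive square on $Z$, contrary to the Hodge index theorem. \qed

\begin{lemm}\label{bound}
The index $[W:V]$ divides $e^2$.
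\end{lemm}

Proof. Intersecting with the curves of the tree defines a homomorphism
$W\to H^\vee/H$, which vanishes on $V$. If $w$ lies in its kernel, then $w-h$ is
orthogonal to $H$ for some $h\in H$. So $w-h$ lies in $J\otimes\Q$, and then in
$J$ by lemma \ref{prim}. Hence the kernel is $V$, and $[W:V]$ divides
$|d(H)|=e^2(n-1)$. Also $[W:V]^2$ divides $d(V)$, which divides $2d_n$. By
(\ref{dgen}) the prime $n-1$ occurs in $2d_n$ only once, so it does not divide
$[W:V]$. \qed

\subsection{Divisible classes}

\begin{prop}\label{div}
a) For $n=6$, with a suitable numbering of the curves $N_i$, the classes
\begin{align*}
\Delta&=L_1-L_2+L_4-L_5+N_1-N_2+N_3-N_4+N_5-N_6+N_7-N_8,\\
\Delta'&=L_1'-L_2'+L_4'-L_5'+N_1-N_2+N_3-N_4-N_5+N_6-N_7+N_8
\end{align*}
lie in $3\,NS(Y)$.

b) For $n=8$ the classes
\begin{align*}
\Delta&=L_1+L_3+L_5+M_1+M_3+M_4+R_1+R_3,\\
\Delta'&=L_1'+L_3'+L_5'+M_2+M_3+M_4+R_1+R_3
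\end{align*}
lie in $2\,NS(Y)$.
\end{prop}

Proof. Let $\chi$ be a character of $G$ of order $e$, and put
$\theta(g,h)=\chi(g)$. Since $\C(X)$ is a Galois extension of $\C(Y)$ with group
$\Gamma$, there is a rational function $\varphi\neq0$ on $X$ with
$\gamma^*\varphi=\theta(\gamma)\varphi$ for all $\gamma\in\Gamma$. Then
$\varphi^e$ is a rational function on $Y$. Any divisor congruent to
${\rm div}\,\varphi^e$ modulo $e$ has its class in $e\,NS(Y)$, so we compute
${\rm div}\,\varphi^e$ modulo $e$.

Along a curve the map $\tilde X\to\tilde X/\Gamma$ has ramification index $1$ or
$s$, which is prime to $e$. So only the exceptional chains of
$Y\to\tilde X/\Gamma$ can contribute. Consider a chart $\C^2/\mu_k$ from lemma
\ref{local}. As $\theta$ is trivial on groups of order $s$, the function
$\varphi$ is meromorphic in $u,v$. Write $\theta(\zeta)=\zeta^c$ on $\mu_k$,
with $0\le c<k$. Then $\varphi/u^c$ is invariant, $m=ce/k$ is an integer with
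$0\le m<e$, and
$$\varphi^e=(u^k)^{m}\,(\varphi/u^c)^e .$$
So modulo $e$ the multiplicities along the chain are $m,2m,\dots,(k-1)m$. The
chain contributes precisely when $\theta$ is non-trivial on the stabilizer.

For a pole $p\notin B$ the group $G_p$ is generated by a $3$-cycle in
$T\simeq\mathfrak A_4$, or by a transposition or a $4$-cycle in
$O\simeq\mathfrak S_4$. So $\chi$ is non-trivial on $G_p$ and trivial on its
proper subgroups. For $p\in B$ it is trivial on $G_p$. The contributing chains
are therefore the two which meet $L$, and those of type $(i,j)$ with $i\neq s$
and $i\,|\,j$. For the character $(g,h)\mapsto\chi(h)$ the same holds with $L'$
in place of $L$ and with $i,j$ interchanged. For $n=8$ this is b).

For $n=6$ the character $\theta$ gives a $3$-divisible class
$$\pm(L_1-L_2)\pm(L_4-L_5)+\sum_{i=1}^4\pm(N_{2i-1}-N_{2i}).$$
Its product with $L_3$ is divisible by $3$, so the first two signs agree. After
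changing the overall sign and reversing some of the $N$-chains, if necessary,
the class is $\Delta$. The second character likewise gives a $3$-divisible class
$$L_1'-L_2'+L_4'-L_5'+\sum_{i=1}^4\epsilon_i(N_{2i-1}-N_{2i}),\qquad
\epsilon_i=\pm1 .$$
Its product with $\Delta$ is $-6\sum\epsilon_i$ and is divisible by $9$. Hence
$\sum\epsilon_i=0$, and after permuting the $N$-chains this class is $\Delta'$.
\qed

\subsection{The general and the special cases}

\begin{theo}\label{main}
For every $\lambda\in\C$ the lattice $W$ contains $V$ with index $e^2$. It is
generated by $V$, $\Delta/e$ and $\Delta'/e$ if $n=6,8$, and it equals $V$ if
$n=12$. If $Y_\lambda$ has Picard number $19$, then $NS(Y_\lambda)=W$, with
discriminant
$$\begin{array}{c|ccc}
n & 6 & 8 & 12\\ \hline
d & 2\cdot3^2\cdot5 & 2^4\cdot3\cdot7 & 2^3\cdot3^2\cdot5\cdot11
\end{array}$$
\end{theo}

Proof. For $n=6,8$ the coefficients of $L_1$ and $L_1'$ show that $\Delta/e$ and
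$\Delta'/e$ generate a subgroup of order $e^2$ in $W/V$. By lemma \ref{bound}
this is the whole group. For $n=12$ the same lemma gives $W=V$. If the Picard
number is $19$, then $X$ is smooth and $V$ has full rank. So $NS(Y)=W$, with
discriminant $d_n/e^2$. \qed

\begin{theo}
If $X_\lambda$ is nodal, then $NS(Y_\lambda)=W$, and its discriminant is
$$d=-\frac{2}{|F|}\cdot\frac{d_n}{e^2}.$$
With a suitable numbering, for which proposition \ref{div} remains valid, the
twentieth curve is attached as follows.
$$\begin{array}{r|c|c|c|l|r}
n & \lambda & F & \mbox{\rm branching orders} & C\mbox{ \rm meets} & d\\ \hline
6 & \lambda_1,\lambda_4 & T & 2,3,3 & M_1,N_2,N_3 & -15\\
  & \lambda_2,\lambda_3 & \Z_3 & 3,3 & N_2,N_3 & -60\\ \hline
8 & \lambda_1 & O & 2,3,4 & M_3,N_1,R_3 & -28\\
  & \lambda_2 & D_4 & 2,2,4 & M_1,M_2,R_3 & -84\\
  & \lambda_3 & \Z_2\times\Z_2 & 2,2,2 & M_1,M_2,M_3 & -168\\
  & \lambda_4 & D_3 & 2,2,3 & M_3,M_4,N_2 & -112\\ \hline
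12 & \lambda_1 & T & 2,3,3 & M_1,N_2,N_3 & -660\\
  & \lambda_2 & D_3 & 2,2,3 & M_1,M_2,N_2 & -1320\\
  & \lambda_3 & D_5 & 2,2,5 & M_1,M_2,S_4 & -792\\
  & \lambda_4 & I & 2,3,5 & M_1,N_1,S_4 & -132
\end{array}$$
Here $D_k$ is the dihedral group of order $2k$.
\end{theo}

Proof. The lattice $V$ has rank $20$, so $NS(Y)=W$. The discriminant follows
from proposition \ref{disc} and theorem \ref{main}. It remains to locate $C$.

The group $F$ is isomorphic to a subgroup of $G$, and its order determines it up
to isomorphism, except for order $4$. But $F=\Z_4$ would make $C$ meet two
$A_3$-chains outside the tree, and there is only one. This gives the branching
orders, and with them the lengths of the chains met by $C$. For $n=12$ we may
permute chains of equal length and reverse chains, so nothing more is needed.

For $n=6,8$ we use $C.\Delta\equiv C.\Delta'\equiv0$ modulo $e$. If $n=8$, the
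pairs of coefficients in $(\Delta,\Delta')$ are $(1,0)$ for $M_1$, $(0,1)$ for
$M_2$, $(1,1)$ for $M_3,M_4,R_1,R_3$, and $(0,0)$ for $N_1,N_2$. They must add
up to zero modulo $2$ over the curves met by $C$. This leaves only the entries
of the table, up to reversing chains and interchanging $M_3$ with $M_4$.

If $n=6$, the same condition modulo $3$ shows that the two curves $N_i$ met by
$C$ have indices $\{2,3\}$, $\{1,4\}$, $\{6,7\}$ or $\{5,8\}$. We may
interchange the first two $N$-chains. We may also interchange the first two
with the last two while reversing $L_1',\dots,L_5'$. Both operations preserve
$\Delta$ and $\pm\Delta'$, and they reduce all four cases to the first. \qed

\section{Comments}

1) The classes $\Delta,\Delta'$ are called $L,L'$ in [BS]. For $n=12$ and
$\lambda_2$, theorem 6.2 of the arXiv version of [BS] lists the discriminant
$-440$. The correct value is $-1320$. It agrees with the transcendental lattice
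$\langle6\rangle\perp\langle220\rangle$ recorded in [S3] and [BoS2]. The other
fourteen discriminants are those of [BS].

2) The configuration of curves, the role of the identity $n-4=2s-2$ and the
division in two steps along $\Lambda$ are due to Barth and Sarti. Our axes are
the fix-lines off the quadric of [S1], where the model
$\PP_3\setminus Q=PGL(2)$ is attributed to Mukai. Their transversality to $X$ at
smooth points appears in [S1, (7.1)], [BS] and [BoS1].

3) Lemma \ref{prim} is a statement of Lefschetz type. Applying the Hodge index
theorem on a covering is a known device, familiar from the circle of ideas
around Nori's weak Lefschetz theorem [No]. Its advantage here is that it needs
no information on the curves spanning $J$, except that they avoid the tree. This
is why the twelve special surfaces need no separate maximality arguments.

4) The relation between characters and divisible classes is well known for
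symplectic quotients of K3-surfaces, see [X]. For the present surfaces Sarti
[S2] starts from the classes found in [BS] and identifies their cyclic coverings
with quotients of $X$ by normal subgroups of $\Gamma$. Proposition \ref{div}
goes in the opposite direction and obtains the classes from the group.

\section{References}

\begin{itemize}
\item[{[BPV]}] Barth, W., Peters, C., Van de Ven, A.: Compact Complex Surfaces.
Springer (1984)
\item[{[BS]}] Barth, W., Sarti, A.: Polyhedral groups and pencils of K3-surfaces
with maximal Picard number. Asian J. Math. 7, 519--538 (2003);
arXiv:math/0301329
\item[{[BoS1]}] Bonnaf\'e, C., Sarti, A.: Complex reflection groups and K3
surfaces I. \'Epijournal G\'eom. Alg\'ebrique 5, Article 3 (2021)
\item[{[BoS2]}] Bonnaf\'e, C., Sarti, A.: Complex reflection groups and K3
surfaces II. The groups $G_{29}$, $G_{30}$ and $G_{31}$. arXiv:2112.12400
\item[{[No]}] Nori, M. V.: Zariski's conjecture and related problems. Ann. Sci.
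\'Ecole Norm. Sup. (4) 16, 305--344 (1983)
\item[{[S1]}] Sarti, A.: Pencils of symmetric surfaces in $\PP_3$. J. Algebra
246, 429--452 (2001); arXiv:math/0106080
\item[{[S2]}] Sarti, A.: Group actions, cyclic coverings and families of
K3-surfaces. Canad. Math. Bull. 49 (2006); arXiv:math/0409419
\item[{[S3]}] Sarti, A.: Transcendental lattices of some K3-surfaces. Math.
Nachr. 281 (2008); arXiv:math/0505441
\item[{[SI]}] Shioda, T., Inose, H.: On singular K3 surfaces. In: Complex
Analysis and Algebraic Geometry. Iwanami Shoten, Tokyo (1977)
\item[{[X]}] Xiao, G.: Galois covers between K3 surfaces. Ann. Inst. Fourier 46,
73--88 (1996)
\end{itemize}

\end{document}
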